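\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\ID}{\mathrm{ID}}

\begin{document}

\title{Transition densities of subordinators without scaling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the transition density of a subordinator up to a multiplicative constant, at all times and all points. The L\'evy density is only assumed to be almost monotone and, near each end of its support, comparable to a log-convex or a log-concave function. This extends a theorem of Grzywny, Le\.zaj and Trojan, which requires two global scaling conditions. Our class contains L\'evy densities with compact support or superexponential decay, whose small time behavior is described neither by the saddle point approximation nor by one large jump. The truncated stable subordinator is treated in closed form.
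\end{abstract}

\maketitle

\section{Introduction}

Let $\bfT=(T_t\colon t\ge0)$ be a subordinator without drift, with a L\'evy density $\nu$ of infinite mass and Laplace exponent $\phi(w)=\int_0^\infty(1-e^{-ws})\nu(s)\rmd s$. The density $p(t,\cdot)$ of $T_t$ enters the heat kernels of subordinate processes and the solutions of time-fractional equations, but it is rarely explicit. There are two classical approximations to it. One is $t\nu(x)$, the contribution of a single large jump. The other is the saddle point approximation
\[
S(t,x)=\big(-2\pi t\phi''(w)\big)^{-1/2}\exp\big\{-t\big(\phi(w)-w\phi'(w)\big)\big\},\qquad t\phi'(w)=x,
\]
in which $w$ may be negative if $\nu$ has exponential moments.

Grzywny, Le\.zaj and Trojan \cite[Theorem A]{GLT} showed that these two suffice under scaling. If $\nu$ is almost monotone, and for some $0<\alpha\le\beta<1$ the function $w^{-\alpha}\phi(w)$ is almost increasing and $w^{-\beta}\phi(w)$ is almost decreasing on $(0,\infty)$, then $\nu(x)\approx x^{-1}\phi(1/x)$ and
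\begin{equation}\label{eq:GLT}
p(t,x)\approx\begin{cases}S(t,x)&\text{if } x\phi^{-1}(1/t)\le1,\\ tx^{-1}\phi(1/x)&\text{otherwise.}\end{cases}
\end{equation}
A related estimate is in \cite{CKKW}. Cho and Kim \cite{CK} admitted L\'evy densities of mixed polynomial order. Their bounds to the right of the typical position have, in general, different constants in the upper and lower exponents, and their bounds on the whole half-line require $\nu$ to decay at most polynomially.

Less is known for light tails. The estimates of \cite{CKK08,CKK11,Sz} for symmetric processes with truncated or superexponentially decaying jumps also have different constants in the exponents. H\"ogele and Wetzel \cite{HW} obtained short time bounds for compound Poisson processes which are sharp on the exponential scale, and exponential tails were studied in \cite{BK}. Knopova and Kulik \cite{KK} proved saddle point asymptotics for light-tailed L\'evy processes, with $t$ bounded away from zero; for compound Poisson sums see \cite{EJMT}. At a fixed point and small times, on the other hand, the density may behave like $t^n$, where $n$ is the number of jumps needed to get there \cite{Le}. We are not aware of an estimate up to a constant factor that connects these regimes.

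In this article we prove such an estimate for a class which also contains all subordinators covered by \eqref{eq:GLT}. Let $\nu$ be almost monotone and put $s_*=\sup\{s\colon\nu(s)>0\}\le\infty$. We call $\nu$ \emph{regular at the ends} if on some interval $(0,a)$, and also on some interval $(a',s_*)$, it is comparable to a log-convex or to a log-concave function. For instance, it is enough that $\log\nu$ has finitely many inflection points. By Proposition \ref{prop:factor}, we then have $\nu\approx fG$, where $f$ is completely monotone, $G$ is nonincreasing and log-concave, and one of the following holds:
\[
\text{(H)}\quad G\equiv1,\qquad\qquad\text{(L)}\quad\inf f>0 .
\]
Case (H) contains every almost monotone $\nu$ with $\nu(2s)\gtrsim\nu(s)$, hence the setting of \eqref{eq:GLT}. It also contains the gamma subordinator and $\nu(s)=s^{-1-\alpha}e^{-s^\gamma}$ with $\gamma\le1$. Case (L) contains the last example with $\gamma>1$, and the truncated stable and Dickman subordinators.

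Two more functions of saddle point type are needed. By Bernstein's theorem, $f(s)=\int_0^\infty e^{-\lambda_us}\rmd u$ with a nondecreasing map $u\mapsto\lambda_u\ge0$. Put
\[
f_u(s)=\int_u^\infty e^{-\lambda_vs}\rmd v,\qquad
\phi_u(w)=\int_0^\infty\Big(1-e^{-ws}\frac{f_u(s)}{f(s)}\Big)\nu(s)\rmd s,\quad w>-\lambda_u,
\]
and
\begin{equation}\label{eq:Q}
Q(t,x)=t\int_0^\infty\frac{\exp\{w_ux-t\phi_u(w_u)\}}{\sqrt{1-t(\lambda_u+w_u)^2\phi_u''(w_u)}}\rmd u,
\qquad t\phi_u'(w_u)+\frac1{\lambda_u+w_u}=x .
\end{equation}
In case (L) we fix $0<R<s_*/2$ and put $r=R/24$, $\nu_r=\nu\ind{(r,\infty)}$, and
\begin{equation}\label{eq:B}
\Lambda(v)=\log\int_0^\infty e^{-vs}\nu_r(s)\rmd s,\qquad
B_n(x)=\frac{\exp\{n\Lambda(v)+vx\}}{\sqrt{n\Lambda''(v)}},\qquad -n\Lambda'(v)=x,
\end{equation}
with $B_n(x)=0$ if the last equation has no solution.

\begin{maintheorem}\label{thm:A}
Let $\bfT$ be a subordinator without drift whose L\'evy density $\nu$ has infinite mass, is almost monotone, and is regular at the ends.
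\begin{enumerate}
\item[(H)] In case {\rm(H)}, $p(t,x)\approx Q(t,x)$ for all $t,x>0$.
\item[(L)] In case {\rm(L)}, let $t\phi'(w)=x$ and $\omega(t)=6R^{-1}\log(t\vee1)$. For every sufficiently large $M$ and all $t,x>0$,
\[
p(t,x)\approx\begin{cases}
Q(t,x)&\text{if } x\le R,\\[2pt]
\displaystyle t\int_0^{R/2}Q(t,z)\nu(x-z)\rmd z+\sum_{n\ge2}\frac{t^n}{n!}B_n(x)&\text{if } x>R,\ tx\le M,\\[2pt]
S(t,x)&\text{if } x>R,\ tx>M,\ w<\omega(t),\\[2pt]
Q(t,x)&\text{if } x>R,\ tx>M,\ w\ge\omega(t).
\end{cases}
\]
\end{enumerate}
\end{maintheorem}

The constants do not depend on $t$ and $x$, and no unspecified constant appears in an exponent. In case (H) they depend only on the constant in $\nu\approx f$. In case (L) they depend on $\nu$, $f$, $R$ and $M$.

The main new feature is the second line of (L), which describes the competition between different numbers of large jumps. For the truncated stable subordinator it becomes an elementary sum (Corollary \ref{cor:trunc}), and this sum shows that neither $S(t,x)$ nor $t\nu(x)$ is of the right order. Theorem \ref{thm:nonmon} extends the result to L\'evy densities which are not monotone.

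We do not obtain an explicit estimate for every almost monotone L\'evy density. Theorem \ref{thm:small} holds in that generality, but it leaves the convolution powers of $\nu_r$ unevaluated. Proposition \ref{prop:knap} explains the obstacle: without regularity at the ends, the order of magnitude of $p(1,\cdot)$ can encode every instance of the integer knapsack problem.

The basic tools are classical. Exponential tilting combined with the Berry--Esseen theorem was applied to subordinators in \cite{JP}. Uniform saddle point approximations for log-concave summands are due to Jensen \cite{Je}. Lemma \ref{lem:convex} is an analogue of a theorem of Erd\H{o}s and K\H{o}v\'ari \cite{EK}. We prove the versions we need in Section \ref{sec:prel}. Section \ref{sec:asym} deals with the saddle point regime and Section \ref{sec:est} with the remaining ones. Section \ref{sec:appl} contains the applications.

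\subsection*{Notation}
We write $g\lesssim h$ if $g\le Ch$ in the indicated range, and $g\approx h$ if $g\lesssim h\lesssim g$. The values of $c,C>0$ are unimportant and vary. Almost monotone means that $\nu(y)\lesssim\nu(x)$ for $x\le y$. Log-concave functions may vanish, while log-convex functions are positive. Relations between densities are understood almost everywhere, that is, for a suitable version.

\section{Preliminaries}\label{sec:prel}

Until Section \ref{sec:nonmon}, $\nu$ is almost monotone and has infinite mass. Then $\nu\approx1$ on compact subsets of $(0,s_*)$, and $\nu(s)\lesssim s^{-2}$ on bounded intervals, because $s^2\nu(s)\lesssim\int_0^sv\nu(v)\rmd v$. The density $p(t,\cdot)$ exists by \cite[Theorem 27.7]{Sato}.

\subsection{Infinitely divisible laws}
We write $X\sim\ID(\mu)$ if $X$ is the sum of the points, called jumps, of a Poisson process on $(0,\infty)$ with intensity $\mu(s)\rmd s$. Thus $T_t\sim\ID(t\nu)$. If $Y\sim\ID(\mu)$ and $X\sim\ID(e^{-ws}\mu(s))$, then
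\begin{equation}\label{eq:tilt}
\PP(Y\in{\rm d}y)=e^{wy}\,\EE e^{-wY}\,\PP(X\in{\rm d}y).
\end{equation}
Let $X\sim\ID(\mu)$ have variance $\sigma^2=\int s^2\mu(s)\rmd s$, and suppose that $\int s^3\mu(s)\rmd s\le\ell\sigma^2$. Split $X$ into $n$ i.i.d.\ summands, apply the Berry--Esseen theorem, and let $n\to\infty$. This gives
\begin{equation}\label{eq:BE}
\sup_y\big|\PP(X-\EE X\le\sigma y)-\Phi(y)\big|\le\ell/\sigma,
\end{equation}
where $\Phi$ is the standard normal distribution function. If $\mu(s)=e^{-s/\ell}k(s)$ with $k$ almost monotone, then
\begin{equation}\label{eq:third}
\int_0^\infty s^3\mu(s)\rmd s\lesssim\ell\int_0^\infty s^2\mu(s)\rmd s,
\end{equation}
because $\int_\ell^\infty s^3\mu(s)\rmd s\lesssim\ell^4k(\ell)\lesssim\ell\int_0^\ell s^2\mu(s)\rmd s$.

\begin{lemma}\label{lem:window}
Let $X$ have variance $\sigma^2$ and satisfy \eqref{eq:BE}. Then $\PP(X\in I)\le6\ell/(\ell+\sigma)$ for each interval $I$ of length $\ell$. For each $\epsilon\in(0,1]$ there are $K\ge1$ and $c>0$, depending only on $\epsilon$, such that
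\[
\PP(-K\ell\le X-\EE X\le\epsilon\ell)\ge c\,\ell/(\ell+\sigma).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:BE}, $\PP(X\in I)\le\min\{1,3\ell/\sigma\}$. If $\sigma\ge20\ell$, then \eqref{eq:BE} also gives $\PP(-20\ell<X-\EE X\le0)\ge(20\Phi'(1)-2)\ell/\sigma\ge\ell/\sigma$. If $\sigma<20\ell$, the inequalities of Cantelli and Chebyshev give $\PP(X-\EE X\le\epsilon\ell)\ge\epsilon^2/(\epsilon^2+400)$ and $\PP(X-\EE X<-K\ell)\le400/K^2$. It remains to take $K$ large.
\end{proof}

\begin{lemma}\label{lem:smalljumps}
Let $X\sim\ID(\mu)$, where $\mu$ has infinite mass and $\mu(s)\le As^{-2}\ind{(0,r]}(s)$. Put $b=\EE X$ and $\Psi(y)=y\log(y/b)-y+b$. For $z>b+r$, the density of $X$ at $z$ is at most
\[
CA\psi^{-2}e^{-\psi/(2r)},\qquad\psi=\Psi(z-r),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}r$, and let $X_j$ be the sum of the jumps not exceeding $r_j$. Apply the Mecke formula \cite[Theorem 4.1]{LP} to the largest jump. The event that it lies in $(r_{j+1},r_j]$ contributes at most $4Ar_j^{-2}\PP(X_j\ge z-r)$ to the density at $z$. Since $\log\EE e^{\eta X_j}\le b(e^{\eta r_j}-1)/r_j$ for $\eta>0$, Chernoff's bound gives $\PP(X_j\ge z-r)\le e^{-\psi/r_j}$. Finally, $\sum_{j\ge0}(\psi/r_j)^2e^{-\psi/(2r_j)}\le C$.
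\end{proof}

Note that $\Psi$ increases on $[b,\infty)$, where $\Psi(y)\ge(y-b)^2/(2y)$.

\subsection{Log-concave and log-convex functions}

\begin{lemma}\label{lem:concave}
Let $h$ be a probability density with mean $m$ and variance $d^2$. Suppose that $h\le g\le Kh$ for a log-concave $g$. Then, with constants depending only on $K$,
\[
h(s)\le Cd^{-1}e^{-c|s-m|/d}\quad\text{for all }s,\qquad h(s)\ge cd^{-1}\quad\text{for }|s-m|\le cd,
\]
and $h^{*n}(nm)\approx\sup h^{*n}\approx(d\sqrt n)^{-1}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
After normalizing $g$ and making an affine change of variable, we may assume that $\int g=1=\sup g=g(0)$. Then $g(\pm e)\le1/e$, so $g(s)\le e^{1-|s|/e}$. Hence $|m|\lesssim1$ and $d\approx1$, and the first bound follows. Let $Y$ have density $h$. As $h$ is bounded, $\EE(Y-m)_+=\EE(Y-m)_-\ge c$. Thus both $\PP(Y>m+c)$ and $\PP(Y<m-c)$ are at least $c$. By the tail bound, $g\gtrsim1$ at some point on each side of $[m-c,m+c]$, and therefore on this whole interval.

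The two bounds imply the last claim for bounded $n$. They also show that the characteristic function $\chi$ of $Y-m$ satisfies
\[
\chi(\xi)=1-\tfrac12d^2\xi^2+O(|\xi|^3),\qquad|\chi(\xi)|\le1-c\min\{1,\xi^2\},\qquad\int|\chi|^2\le C.
\]
By Fourier inversion, $d\sqrt n\,h^{*n}(nm+d\sqrt n\,y)\to\Phi'(y)$, uniformly in $y$ and $h$.
\end{proof}

\begin{corollary}\label{cor:Bn}
If $\nu_r$ is comparable to a log-concave function, then $\nu_r^{*n}\approx B_n$ uniformly in $n\ge1$.
\end{corollary}

\begin{proof}
Let $g$ be the log-concave function and $w_*=\lim_{s\to\infty}s^{-1}\log g(s)\in[-\infty,0)$. Then $\Lambda$ is finite on $(w_*,\infty)$. If $w_*$ is finite, then $e^{-w_*s}g(s)$ is nondecreasing, so $\Lambda(w_*+)=\infty$. Hence in all cases $-\Lambda'$ maps $(w_*,\infty)$ onto the interior of the support of $\nu_r$. Put
\begin{equation}\label{eq:h}
h_v(s)=e^{-vs-\Lambda(v)}\nu_r(s).
\end{equation}
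This density has mean $-\Lambda'(v)$ and variance $\Lambda''(v)$, and Lemma \ref{lem:concave} applies with $K$ independent of $v$. It remains to write $\nu_r^{*n}(x)=e^{n\Lambda(v)+vx}h_v^{*n}(x)$.
\end{proof}

The same argument shows that in case (L), $\phi'$ maps $(w_*,\infty)$ onto $(0,\infty)$. Thus $S(t,x)$ is defined for all $t,x>0$, and $\phi'(0)$ and $\phi''(0)$ are finite.

\begin{lemma}\label{lem:convex}
If $F$ is nonincreasing and log-convex on $(0,\infty)$, then $e^{-1}F\le f\le7F$ for some completely monotone $f$.
\end{lemma}

\begin{proof}
The function $V=-\log F$ is concave and nondecreasing. To each supporting line $l\ge V$ attach the open interval $\{l<V+1\}$. Take a minimal cover $I_1,\dots,I_k$ of $[1/n,n]$ by such intervals, ordered from left to right. Let $l_j$ be the corresponding lines and $s_j\in I_j$ their points of contact. By minimality, $I_j\cap I_{j+2}=\emptyset$. Hence $l_j\ge l_{j+2}+1$ at $s_{j+2}$, and also to the right of $s_{j+2}$, since $l_j$ has the larger slope. Likewise $l_{j+2}\ge l_j+1$ on $(0,s_j]$. Summing separately over even and odd $j$, we see that the completely monotone function $\sum_je^{-l_j}$ is at most $4(1-e^{-1})^{-1}F\le7F$ on $(0,\infty)$. On $[1/n,n]$ it is at least $e^{-1}F$. Let $n\to\infty$ along a subsequence given by Helly's theorem. A pointwise limit of completely monotone functions is completely monotone \cite[Chapter 1]{SSV}.
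\end{proof}

\begin{proposition}\label{prop:factor}
If $\nu$ is regular at the ends, then $\nu\approx fG$ as in {\rm(H)} or {\rm(L)}. If $\nu(2s)\gtrsim\nu(s)$ for all $s>0$, then {\rm(H)} holds.
\end{proposition}

\begin{proof}
A log-concave function is bounded near zero, and $\nu$ has infinite mass. So near zero $\nu\approx F_0$, with $F_0$ log-convex and $F_0(0+)=\infty$. The slope of $\log F_0$ tends to $-\infty$ at zero. Continuing $\log F_0$ affinely from a point close to zero, we may assume that $F_0$ is log-convex and decreasing on $(0,\infty)$, and decays at an exponential rate as large as we wish.

Suppose that $s_*=\infty$ and $\nu\approx F_1$ near infinity, with $F_1$ log-convex. Then $F_1$ is nonincreasing, and we continue $\log F_1$ affinely to the left. If the rate above is large, then $\nu\approx F_0+F_1$. This sum is log-convex, so Lemma \ref{lem:convex} gives (H).

Otherwise $\nu\approx g$ on some $(a',\infty)$ with $g$ log-concave. Here we use that a bounded log-convex function on a bounded interval is comparable to a constant. The function $G(s)=\sup\{g(v)\colon v\ge s,\ v>a'\}$ is nonincreasing and log-concave. We get (L) with $f=1+f_0$, where $f_0\approx F_0$ is given by Lemma \ref{lem:convex}.

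For the last claim we may assume that $\nu$ is nonincreasing, and take
\[
f(s)=\int_0^\infty e^{-s/v}\,(-{\rm d}\nu(v))=\int_0^\infty e^{-y}\nu(s/y)\rmd y\approx\nu(s).\qedhere
\]
\end{proof}

\section{Asymptotic behavior of densities}\label{sec:asym}

In this section we assume (L). Given $t,x>0$, let $t\phi'(w)=x$ and
\[
N=te^{\Lambda(w)},\qquad m=-\Lambda'(w)\ge r,\qquad d=\sqrt{\Lambda''(w)},\qquad\Gamma=Nd^2/m^2 .
\]
After tilting, there are about $N$ jumps larger than $r$, each with mean $m$ and standard deviation $d$. Thus $\Gamma$ is large when the laws of the sums of $n$ and $n+1$ such jumps overlap for $n$ close to $N$.

\begin{theorem}\label{thm:saddle}
There are $\Gamma_0$ and $C$ such that if $\Gamma>\Gamma_0$ and $t<N^2$, then
\[
\Big|\frac{p(t,x)}{S(t,x)}-1\Big|\le C\,\Gamma^{-1/2}.
\]
\end{theorem}

\begin{proof}
Let $\mu(s)=te^{-ws}\nu(s)$ and $X\sim\ID(\mu)$. Then $X$ has mean $x$ and variance $\sigma^2=-t\phi''(w)$. Write $\mu=\mu_0+Nh$, where $\mu_0=\mu\ind{(0,r]}$ and $h=h_w$ is given by \eqref{eq:h}. With $b=\int s\mu_0(s)\rmd s$ we have $x=b+Nm$.

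By Lemma \ref{lem:concave}, $h\ge c_1/d$ on $J=[m-c_1d,m+c_1d]$. In particular $J\subset[r,2m]$, so $d\lesssim m$ and $\Gamma\lesssim N$. We may therefore assume that $N\ge4$. The lemma also gives $\int s^3h(s)\rmd s\lesssim m^3$. Since $\sigma^2\ge Nm^2$, it follows that $\int s^3\mu(s)\rmd s\lesssim m\sigma^2$. Finally, $te^{-wr}\lesssim N$ if $w\le0$, so the assumption $t<N^2$ gives
\begin{equation}\label{eq:crude}
\mu_0(s)\lesssim N^2s^{-2},\qquad b\lesssim N^2,\qquad\sigma\lesssim Nm .
\end{equation}

Put $\mu_1=\frac{c_1N}{2d}\ind{J}$ and $\mu_2=\mu-\mu_1\ge\mu/2$. Write $X=X_1+X_2$ with independent $X_i\sim\ID(\mu_i)$. Let $\gamma,\gamma_1,\gamma_2$ be the normal densities with the same means and variances as $X,X_1,X_2$. By \eqref{eq:BE}, the Kolmogorov distance between the law of $X_i$ and $\gamma_i$ is at most $CN^{-1/2}$ for $i=1$, and at most $Cm/\sigma$ for $i=2$. The mass of $\mu_1$ is $N_1=c_1^2N$. Let $E$ be the event that $X_1$ has at least $N_1/2$ jumps. Then $\PP(E^c)\le e^{-N_1/8}$.

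On $E$, the variable $X_1$ has a subprobability density $g$, which is a mixture of $n$-fold convolutions of the uniform density on $J$ with $n\ge N_1/2$. These are unimodal and bounded by $C/(d\sqrt n)$. Hence the total variation of $g$ is at most $C/(d\sqrt N)$. The supremum and the total variation of $\gamma_2$ are at most $C/\sigma$. Integration by parts gives, for all $y$,
\[
\big|\EE g(y-X_2)-g*\gamma_2(y)\big|\lesssim\frac1{d\sqrt N}\cdot\frac m\sigma,\qquad
\big|\EE\gamma_2(y-X_1)-\gamma(y)\big|\lesssim\frac1{\sigma\sqrt N}.
\]
Moreover, $|g*\gamma_2(y)-\EE\gamma_2(y-X_1)|\lesssim\PP(E^c)/\sigma$. Thus the contribution of $E$ to the density of $X$ differs from $\gamma$ by at most $C\Gamma^{-1/2}/\sigma$.

We split $E^c$ into three events. If $X_1$ has at least one jump, the contribution to the density is at most $C\PP(E^c)/d$. The same bound holds if $X_1$ has no jumps and $X_2$ has a jump larger than $r$, because such a jump has density at most $2h\le C/d$. The remaining event is that $X$ has no jumps larger than $r$, and its probability is $e^{-N}$. For $|y-x|\le r$ we have $y-r\ge b+Nm/2$. So Lemma \ref{lem:smalljumps} applies to $\mu_0$ with
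\[
\psi\ge\frac{(Nm/2)^2}{2b+Nm}\gtrsim m,
\]
and this event contributes at most $Ce^{-N}N^2/m$. As $1/d\lesssim\sqrt N/m$, \eqref{eq:crude} shows that the three contributions add up to at most $CN^3e^{-cN}/\sigma\lesssim\Gamma^{-1/2}/\sigma$.

By \eqref{eq:tilt}, we have proved that
\[
\big|p(t,y)e^{t\phi(w)-wy}-\gamma(y)\big|\le C\Gamma^{-1/2}/\sigma\qquad\text{for a.e. }y\in[x-r,x+r].
\]
At $y=x$ this is the assertion. To avoid the exceptional sets, use the inequality for rational values of $w$, and let them tend to the solution of $t\phi'(w)=y$.
\end{proof}

\begin{corollary}\label{cor:saddle}
As $tx\to\infty$, we have $p(t,x)/S(t,x)\to1$ uniformly on the set where $w<\omega(t)$.
\end{corollary}

\begin{proof}
Suppose first that $w<0$. One of the points $s\in\{2r,4r\}$ satisfies $|s-m|\ge m/3$, and $e^{\Lambda(w)}h_w(s)\ge\nu(s)\gtrsim1$. By Lemma \ref{lem:concave},
\[
e^{\Lambda(w)}\gtrsim d\,e^{cm/d}\gtrsim m\,(m/d)^4 .
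\]
Also $t\le te^{-wr}\lesssim N$, so $x=b+Nm\lesssim Nm$. Therefore
\[
\Gamma^2=Nte^{\Lambda(w)}(d/m)^4\gtrsim tNm\gtrsim tx .
\]
Since $N\gtrsim\Gamma$, the condition $t<N^2$ holds when $tx$ is large.

Now let $0\le w<\omega(t)$. Then $x\le t\phi'(0)$, so $t\to\infty$. We have $e^{\Lambda(w)}\gtrsim e^{-wr}/(1+w)$, whence $h_w\lesssim1+w$ and $d\gtrsim1/(1+w)$. Moreover, $m\le-\Lambda'(0)$ and $e^{-wr}\ge t^{-1/4}$. Thus $N\gtrsim\Gamma\gtrsim t^{3/4}(\log t)^{-3}$. In both cases Theorem \ref{thm:saddle} applies.
\end{proof}

\section{Estimates on the density}\label{sec:est}

\subsection{Estimates by one jump}
We view each jump as a mixture of exponential variables and condition on the smallest rate that occurs. The corresponding jump smooths the sum of all the others, under every admissible tilt.

\begin{proposition}\label{prop:Q}
In case {\rm(H)}, $p(t,x)\approx Q(t,x)$ for all $t,x>0$. In case {\rm(L)}, for all $t,x>0$,
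\[
p(t,x)\lesssim Q(t,x)\lesssim p(t,x)+t\,\PP(T_t\le x-R).
\]
\end{proposition}

\begin{proof}
The function $\kappa=\nu/f\approx G$ is bounded and almost monotone. Realize $T_t$ as the sum of the first coordinates of a Poisson process of points $(s,u)\in(0,\infty)^2$ with intensity $t\kappa(s)e^{-\lambda_us}\rmd s\rmd u$. We call $u$ the mark. The expected number of marks in $(0,u]$ is finite, is continuous in $u$, and tends to infinity. So almost surely there is a unique point with the smallest mark. Let
\[
\pi_u({\rm d}y)=\PP(T_t\in{\rm d}y,\ \text{there is no mark in }(0,u]).
\]
The Laplace transform of $\pi_u$ is $e^{-t\phi_u(w)}$, $w>-\lambda_u$. By the Mecke formula,
\begin{equation}\label{eq:mecke}
p(t,x)=t\int_0^\infty\!\!\int_{[0,x)}\kappa(x-y)e^{-\lambda_u(x-y)}\pi_u({\rm d}y)\rmd u .
\end{equation}
Let $\tilde p(t,x)$ be the same integral without the factor $\kappa(x-y)$. We claim that $\tilde p\approx Q$.

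Fix $u$. The left-hand side of the equation for $w_u$ in \eqref{eq:Q} decreases from $\infty$ to $0$ on $(-\lambda_u,\infty)$, so $w_u$ is well defined. Put $\ell=1/(\lambda_u+w_u)$ and let $X\sim\ID(\mu)$, where
\[
\mu(s)=te^{-w_us}\kappa(s)f_u(s)=te^{-s/\ell}\kappa(s)\int_u^\infty e^{-(\lambda_v-\lambda_u)s}\rmd v .
\]
Then $x=\EE X+\ell$, and $X$ has variance $\sigma^2=-t\phi_u''(w_u)$. By \eqref{eq:tilt},
\[
\int_{[0,x)}e^{-\lambda_u(x-y)}\pi_u({\rm d}y)=e^{w_ux-t\phi_u(w_u)}\,\EE\big[e^{-(x-X)/\ell};X<x\big].
\]
By \eqref{eq:third}, $X$ satisfies \eqref{eq:BE} with $C\ell$ in place of $\ell$, where $C\ge1$. The first bound of Lemma \ref{lem:window}, summed over consecutive intervals, shows that the last expectation is $\lesssim\ell/(\ell+\sigma)$. The second bound, with $\epsilon=1/(2C)$, gives the reverse inequality. Since $\ell/(\ell+\sigma)\approx(1+\sigma^2/\ell^2)^{-1/2}$, the claim follows.

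In case (H) we have $\kappa\approx1$, so $p\approx\tilde p$. In case (L) we still have $p\lesssim\tilde p$, and $\kappa\approx1$ on $(0,R]$. As $\pi_u$ is dominated by the law of $T_t$, the part of $\tilde p$ where $x-y>R$ is at most $tf(R)\PP(T_t\le x-R)$.
\end{proof}

\begin{lemma}\label{lem:left}
Assume {\rm(L)}. If $t$ is large enough and $R<x\le t\phi'(\omega(t))$, then $t\,\PP(T_t\le x-R)\lesssim p(t,x)$.
\end{lemma}

\begin{proof}
Let $I=[x-3R/4,x-R/4]$. Differentiating the Laplace transform of $T_t$, we get
\begin{equation}\label{eq:size}
xp(t,x)=t\int_0^xs\nu(s)p(t,x-s)\rmd s\gtrsim t\,\PP(T_t\in I).
\end{equation}
Choose $v>\omega(t)$ with $t\phi'(v)=x-R/2$, and let $X\sim\ID(te^{-vs}\nu(s))$. Its variance is at most $-t\phi''(0)$. Let $K$ be the constant of Lemma \ref{lem:window} for $\epsilon=1$. For large $t$, \eqref{eq:third} shows that \eqref{eq:BE} holds with $\ell=R/(4K)$. Hence $\PP(X\in I)\gtrsim t^{-1/2}$, and by \eqref{eq:tilt},
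\[
\PP(T_t\le x-R)\le e^{v(x-R)-t\phi(v)}\lesssim t^{1/2}e^{-vR/4}\,\PP(T_t\in I)\le t^{-1}\PP(T_t\in I).
\]
Now use \eqref{eq:size} and $x\le t\phi'(0)$.
\end{proof}

\subsection{Estimates for small times}
The next theorem needs no regularity at the ends. It says that, when $tx$ is bounded, the small jumps affect only the term with exactly one large jump.

\begin{theorem}\label{thm:small}
Let $\nu$ be any almost monotone L\'evy density of infinite mass. Let $0<R<s_*/2$, $r=R/24$ and $M>0$. For $x>R$ and $tx\le M$,
\[
p(t,x)\approx t\int_0^{R/2}p(t,z)\nu(x-z)\rmd z+\sum_{n\ge2}\frac{t^n}{n!}\nu_r^{*n}(x).
\]
\end{theorem}

\begin{proof}
Put $\rho=R/2=12r$, and note that $t\le t_0=M/R$. Let $W$ be the sum of the jumps of $T_t$ not exceeding $r$. Let $q$ be its density and $q_0=q\ind{(0,\rho]}$. Then $b=\EE W\approx t$. Also $\PP(W\le r)\gtrsim1$, since there is no drift and $t\le t_0$. With $\Pi_j=\sum_{n\ge j}t^n\nu_r^{*n}/n!$, we have
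\begin{equation}\label{eq:split}
p(t,\cdot)\approx\Pi_0*q .
\end{equation}

\emph{Step 1: $q$ can be replaced by $q_0$.} Let $z>\rho$ and $k=\lceil z/\rho\rceil\ge2$. We claim that
\begin{equation}\label{eq:dom}
q(z)\le\frac{(Ct^2)^k}{k!}\,\nu_r^{*k}*q_0(z).
\end{equation}
For $y\in[z-r,z]$, the interval $[y/k-r,y/k+r]$ lies in $(r,R)$, where $\nu_r\gtrsim1$. The $k$-fold convolution of its indicator is maximal at $y$, so it is at least $(2r)^{k-1}/k$ there. Thus $\nu_r^{*k}(y)\ge c^k$, and $\nu_r^{*k}*q_0(z)\ge c^k\PP(W\le r)$. It remains to show that $q(z)\le(Ct^2)^k/k!$.

If $z-r\ge e^2b$, apply Lemma \ref{lem:smalljumps}. We have $\psi\ge(z-r)\log\frac{z-r}{eb}\ge r$ and $(z-r)/(2r)\ge2k$. Therefore
\[
q(z)\lesssim\Big(\frac{eb}{z-r}\Big)^{2k}\le(Ct/k)^{2k}.
\]
If $z-r<e^2b$, then $t\gtrsim1$ and $k\lesssim1$, so we only need $q(z)\lesssim1$. Choose $r'\le r$ with $t_0\int_0^{r'}s\nu(s)\rmd s\le r$. The event that $W$ has a jump in $(r',r]$ contributes at most $t\sup_{(r',r]}\nu$ to $q(z)$. Its complement contributes $O(1)$, by Lemma \ref{lem:smalljumps} with $r'$ in place of $r$. This proves \eqref{eq:dom}.

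Consequently,
\[
\Pi_0*q\le\sum_{k\ge0}\frac{(Ct^2)^k}{k!}\nu_r^{*k}*\Pi_0*q_0=\sum_{n\ge0}(1+Ct)^n\frac{t^n}{n!}\nu_r^{*n}*q_0 .
\]
At the point $x$ only the terms with $n\le x/r$ are nonzero, and for them $(1+Ct)^n\le e^{CM/r}$. Since $q_0(x)=0$, we obtain
\begin{equation}\label{eq:step1}
p(t,x)\approx t\,\nu_r*q_0(x)+\Pi_2*q_0(x).
\end{equation}

\emph{Step 2: merging two jumps.} Let $\nu_\circ=\nu\ind{(r,R]}$. We show that
\begin{equation}\label{eq:merge}
t\,\nu_\circ*\Pi_2(x)\lesssim\Pi_2(x).
\end{equation}
The function $\nu_\circ^{*2}$ is bounded and vanishes outside $[2r,2R]$. As $2R<s_*$, we have $\nu_\circ^{*2}\lesssim\nu_r$. Expand the convolution powers of $\nu_r=\nu_\circ+(\nu_r-\nu_\circ)$ binomially. The inequality $j\le1+j(j-1)$ gives
\[
n\,\nu_\circ*\nu_r^{*(n-1)}\le\nu_r^{*n}+n(n-1)\,\nu_\circ^{*2}*\nu_r^{*(n-2)}\le\nu_r^{*n}+Cn(n-1)\nu_r^{*(n-1)} .
\]
Multiply by $t^n/n!$ and sum over $n\ge3$. This gives $t\,\nu_\circ*\Pi_2(x)\le(1+Ctx/r)\Pi_2(x)$.

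\emph{Step 3: two large jumps absorb a small shift.} For all $y\in\RR$ we have
\begin{align}
\nu_r^{*2}(y-z)&\lesssim\nu_r^{*2}(y)+z\,\nu_\circ*\nu_r^{*2}(y),&&0\le z\le\rho,\label{eq:sh1}\\
\nu_r^{*2}(y)&\lesssim\nu_r^{*2}(y-z)+\nu_r(y-z),&&0\le z\le r.\label{eq:sh2}
\end{align}
Indeed, by almost monotonicity, $\nu_r$ is comparable to a mixture of the indicators $\ind{(r,a]}$ with $a\ge R$. So $\nu_r^{*2}$ is comparable to a mixture of the trapezoids
\[
\tau(y)=\big(\min\{y-2r,\ a-r,\ a'-r,\ a+a'-y\}\big)_+,\qquad a,a'\ge R .
\]
If $y\le R$ or $y\ge a+a'+\rho$, then $\tau(y-z)\le\tau(y)$ for $0\le z\le\rho$. Otherwise $\tau(y-s)\ge r$ for $s\in[\rho+r,\rho+2r]$, so $\nu_\circ*\tau(y)\gtrsim1$, while $\tau(y-z)\le\tau(y)+z$. This proves \eqref{eq:sh1}. Now let $0\le z\le r$. For $y\ge4r$ we have $\tau(y)\le2\tau(y-z)$. For $2r<y<4r$ we have $\nu_r^{*2}(y)\lesssim1\lesssim\nu_r(y-z)$. This proves \eqref{eq:sh2}.

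Convolve both inequalities with $\sum_{n\ge2}t^n\nu_r^{*(n-2)}/n!$. By \eqref{eq:merge}, we get
\[
\Pi_2(x-z)\lesssim(1+z/t)\,\Pi_2(x)\quad(0\le z\le\rho),\qquad\Pi_2(x)\lesssim\Pi_1(x-z)\quad(0\le z\le r).
\]
Integrate against $q(z)\rmd z$ and recall that $\EE W\approx t$ and $\PP(W\le r)\gtrsim1$. This yields
\begin{equation}\label{eq:step3}
\Pi_2*q_0(x)\lesssim\Pi_2(x)\lesssim\Pi_1*q(x)\lesssim p(t,x).
\end{equation}

\emph{Step 4: the first term.} On $(0,\rho]$ we have $\Pi_1\lesssim t\nu_r$. Thus \eqref{eq:split} gives $q_0\lesssim p(t,\cdot)\ind{(0,\rho]}\lesssim q+t\nu_r*q$. Hence
\[
t\,\nu_r*q_0(x)\lesssim t\int_0^\rho p(t,z)\nu(x-z)\rmd z\lesssim\Pi_1*q(x)\lesssim p(t,x).
\]
Together with \eqref{eq:step1} and \eqref{eq:step3}, this proves the theorem.
\end{proof}

\subsection{Sharp two-sided estimates}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Case (H) and the first line of (L) follow from Proposition \ref{prop:Q}. The second line follows, for every $M$, from the first line, Theorem \ref{thm:small} and Corollary \ref{cor:Bn}. For large $M$, the third line follows from Corollary \ref{cor:saddle}. In the fourth line, $x\le t\phi'(\omega(t))\le t\phi'(0)$, so $t^2>M/\phi'(0)$. For large $M$ we conclude by Proposition \ref{prop:Q} and Lemma \ref{lem:left}.
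\end{proof}

\begin{remark}
Under the hypotheses of \eqref{eq:GLT}, $Q$ is comparable to the right-hand side of \eqref{eq:GLT}, since both are comparable to $p$. For the gamma subordinator, $\nu(s)=f(s)=e^{-s}/s$, we have $\lambda_u=1+u$ and $\phi_u(w)=\log(\lambda_u+w)$. Then $Q(t,x)=te^{t+1}(t+1)^{-t-1/2}x^{t-1}e^{-x}$, which by Stirling's formula is comparable to the gamma density for all $t,x>0$.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{The truncated stable subordinator}
Let $\nu(s)=s^{-1-\alpha}\ind{(0,1]}(s)$ with $0<\alpha<1$. For $x\le1$, $p(t,x)$ equals $e^{t/\alpha}$ times the density of the stable subordinator, so \eqref{eq:GLT} applies. We describe the range $x>1$ for small times.

\begin{corollary}\label{cor:trunc}
There are $t_0,M>0$ such that for $t\le t_0$,
\[
p(t,x)\approx\begin{cases}
t^2\big(x-1+t^{1/\alpha}\big)^{-\alpha}&\text{if }1<x\le3/2,\\[3pt]
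\displaystyle\sum_{n>x}\frac{t^n(n-x)^{n-1}}{n!\,(n-1)!}\,e^{(1+\alpha)(n-x)}&\text{if }3/2<x\le M\log^2(1/t),\\[3pt]
S(t,x)&\text{if }x>M\log^2(1/t).
\end{cases}
\]
\end{corollary}

In particular, at a fixed noninteger $x>1$ we have $p(t,x)\approx t^{\lceil x\rceil}$ as $t\to0$, whereas $\log S(t,x)\sim x\log t$ and $\nu(x)=0$.

\begin{proof}
Take $R=1/3$ and assume that $L=\log(1/t)\ge2$. On $[0,1-r]$ we have $(1-y)^{-1-\alpha}=e^{(1+\alpha)y}(1+O(y^2))$. Therefore, as $\theta\to\infty$, with $\eta=\theta-1-\alpha$,
\begin{equation}\label{eq:lap}
\Lambda(-\theta)=\theta-\log\eta+O(\eta^{-2}),\qquad1+\Lambda'(-\theta)\sim\sqrt{\Lambda''(-\theta)}\sim1/\theta .
\end{equation}
If $x>ML^2$, then $\theta=-w$ is large and $x\approx te^\theta/\theta\approx N$. Hence $\Gamma\approx x/\theta^2\gtrsim x/\log^2(x/t)$. For large $M$, Theorem \ref{thm:saddle} gives the last line.

Let $1<x\le ML^2$. Then $tx\lesssim1$, so Theorem \ref{thm:small} applies. For $n>x$ put $\delta=n-x$, and let $a_n$ be the $n$th term of the sum in the statement. We claim that
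\begin{equation}\label{eq:an}
\frac{t^n}{n!}\nu_r^{*n}(x)\le a_ne^{C(1+\delta^2/n)},\qquad\text{and}\qquad\frac{t^n}{n!}\nu_r^{*n}(x)\ge a_ne^{-C(1+\delta^2/n)}\quad\text{if }n\le4x .
\end{equation}
Suppose that $\delta\le\epsilon n$ with $\epsilon$ small. By \eqref{eq:lap}, the saddle point in \eqref{eq:B} satisfies $\eta\approx n/\delta$. It minimizes
\[
n\Lambda(-\theta)-\theta x=(1+\alpha)\delta+\eta\delta-n\log\eta+O(n/\eta^2),
\]
and $\eta\delta-n\log\eta$ is minimal at $\eta=n/\delta$. Thus
\[
B_n(x)=\frac{\sqrt n}{\delta}\Big(\frac{e\delta}n\Big)^ne^{(1+\alpha)\delta+O(1+\delta^2/n)},
\]
and \eqref{eq:an} follows from Corollary \ref{cor:Bn} and Stirling's formula. If $\delta>\epsilon n$, then \eqref{eq:an} allows an error $e^{O(n)}$. In this case it follows from $\nu_r^{*n}(x)\le C^n\delta^{n-1}/(n-1)!$, and from $\nu_r^{*n}(x)\ge c^n$ for $1/4\le x/n\le1-\epsilon$.

Let $n_1=\lceil x+1+2x/L\rceil\le4x$. For $x<n\le n_1$ we have $\delta^2/n\le8+8M$, so the two sides in \eqref{eq:an} are comparable. For $n\ge n_1$ we have $n/\delta\le1+L/2$, and so
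\[
\frac{a_{n+1}}{a_n}=\frac{te^{1+\alpha}\delta(1+1/\delta)^n}{n(n+1)}\le e^3\sqrt t .
\]
When $n$ grows by one, $\delta^2/n$ grows by at most one. For small $t_0$, the terms with $n>n_1$ therefore contribute $O(a_{n_1})$ to both sums, and $\sum_{n\ge2}t^n\nu_r^{*n}(x)/n!\approx\sum_{n>x}a_n$.

The first term in Theorem \ref{thm:small} is comparable to $t\,\PP(x-1\le T_t\le1/6)$, which vanishes for $x>3/2$. By \eqref{eq:GLT} for the stable subordinator, it is comparable to $t^2(x-1+t^{1/\alpha})^{-\alpha}$ for $x\le13/12$, and it is $O(t^2)$ for larger $x$. Finally, $\sum_{n>x}a_n\approx t^2$ for $1<x\le3/2$.
\end{proof}

\subsection{L\'evy densities which are not monotone}\label{sec:nonmon}
Let $\nu$ be a L\'evy density of infinite mass which is bounded on $[\epsilon,\infty)$ for each $\epsilon>0$. Suppose that for some $0=a_0<a_1<\dots<a_{k+1}=\infty$, $k\ge1$, it is comparable on each $(a_i,a_{i+1})$ to a log-convex or to a log-concave function. Let $\nu_i$ be the restriction of $\nu$ to this interval.

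As in the proof of Proposition \ref{prop:factor}, $\nu_0$ is almost monotone and falls under case (L). Let $F_0$ be the estimate which Theorem \ref{thm:A} gives for it. Each $\nu_i$ with $1\le i<k$ is comparable to a log-concave function. Define $B_{i,n}$ by \eqref{eq:B} with $\nu_i$ in place of $\nu_r$, and do the same for $i=k$ in the log-concave case. In the remaining case, Lemma \ref{lem:convex} gives
\[
g(s):=\nu(a_k+s)\approx f(s)=\int_0^Ue^{-\lambda_us}\rmd u,\qquad U<\infty,
\]
with $\lambda_u$ nondecreasing. We then put $f_u(s)=\int_u^Ue^{-\lambda_vs}\rmd v$, $\Lambda_u(w)=\log\int_0^\infty e^{-ws}(gf_u/f)(s)\rmd s$, and for $y>0$,
\[
B_{k,n}(na_k+y)=n\int_0^U\frac{\exp\{w_uy+(n-1)\Lambda_u(w_u)\}}{\sqrt{1+(n-1)(\lambda_u+w_u)^2\Lambda_u''(w_u)}}\rmd u,\qquad\frac1{\lambda_u+w_u}-(n-1)\Lambda_u'(w_u)=y,
\]
where $w_u>-\lambda_u$. To the left of $na_k$ we set $B_{k,n}=0$.

\begin{theorem}\label{thm:nonmon}
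Under these assumptions, uniformly in $t>0$,
\[
p(t,\cdot)\approx F_0(t,\cdot)*P_1*\dots*P_k,\qquad P_i=e^{-t\int\nu_i}\Big(\delta_0+\sum_{n\ge1}\frac{t^n}{n!}B_{i,n}\Big).
\]
\end{theorem}

\begin{proof}
Since $T_t$ is a sum of independent variables with laws $\ID(t\nu_i)$, it is enough to show that $\nu_i^{*n}\approx B_{i,n}$ uniformly in $n$. In the log-concave case, the proof of Corollary \ref{cor:Bn} applies without change. In the log-convex case put $\kappa=g/f\approx1$. Selecting the smallest of $n$ marks, we obtain the analogue of \eqref{eq:mecke}:
\[
g^{*n}=n\int_0^U\big(\kappa e^{-\lambda_u\,\cdot}\big)*(\kappa f_u)^{*(n-1)}\rmd u .
\]
For $n=1$ the claim is immediate. For $n\ge2$ we repeat the proof of Proposition \ref{prop:Q}. Now $X$ is a sum of $n-1$ independent copies of a variable $Y$ with density proportional to $e^{-w_us}\kappa(s)f_u(s)$. This density is almost monotone, so beyond $\EE Y/2$ it is $\lesssim1/\EE Y$. Hence $\EE Y^2\lesssim\operatorname{Var}Y$. By \eqref{eq:third}, $\EE|Y-\EE Y|^3\lesssim\ell\operatorname{Var}Y$, where $\ell=1/(\lambda_u+w_u)$. The Berry--Esseen theorem gives \eqref{eq:BE} with $C\ell$ in place of $\ell$, and Lemma \ref{lem:window} finishes the proof as before.
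\end{proof}

\subsection{Monotone L\'evy densities without regularity}
Deciding whether a positive integer $k$ is a sum of elements of a finite set $A\subset\NN$, with repetitions allowed, is a form of the integer knapsack problem. Enumerate all pairs $(A_j,k_j)$, $j\ge1$.

\begin{proposition}\label{prop:knap}
There are a nonincreasing L\'evy density $\nu$, comparable to $s^{-3/2}$ near zero, and numbers $L_j\ge1$ and $\epsilon_j\to0$, such that
\[
P_j=\PP\big(k_j-\tfrac23\le T_1/L_j\le k_j-\tfrac13\big)
\]
is at least $\epsilon_j^{k_j+1/3}$ if $k_j$ is a sum of elements of $A_j$, and at most $\epsilon_j^{k_j+2/3}$ otherwise.
\end{proposition}

\begin{proof}
Put
\[
\nu(s)=s^{-3/2}\ind{(0,1]}(s)+\sum_{j\ge1}\nu_j(s),\qquad\nu_j=L_j^{-1}\sum_{a\in A_j}\epsilon_j^a\ind{(0,aL_j]} .
\]
Write $T_1=U_j+V_j+V_j'$, where $V_j\sim\ID(\nu_j)$, and $U_j$ and $V_j'$ come from the earlier and the later terms. The variable $V_j/L_j$ has, for each $a\in A_j$, a Poisson number of jumps with mean $a\epsilon_j^a$, each uniform on $(0,a]$. We say that these jumps have weight $a$.

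If $k_j$ is a sum of elements of $A_j$, then $\PP(k_j-\frac23\le V_j/L_j\le k_j-\frac12)\ge c_j\epsilon_j^{k_j}$. Otherwise $V_j/L_j>k_j-1$ forces the total weight to be at least $k_j+1$, which has probability at most $C_j\epsilon_j^{k_j+1}$. The constants $c_j$ and $C_j$ depend only on $(A_j,k_j)$.

Choose the parameters inductively. First take $\epsilon_j$ small in terms of $c_j$ and $C_j$, and so small that $\int\nu_j\le2^{-j}\epsilon_i^{k_i+1}$ for all $i<j$. Then take $L_j$ so large that $\PP(U_j>L_j/6)\le\epsilon_j^{k_j+1}$. Since also $\PP(V_j'>0)\le\epsilon_j^{k_j+1}$, both bounds follow.
\end{proof}

An estimate of $p(1,\cdot)$ up to a constant factor for this one subordinator would therefore decide all but finitely many instances of the problem. This does not formally exclude an estimate for all monotone L\'evy densities, but such an estimate would have to carry this arithmetic information.

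\end{document}
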